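# Deterministic Separability of Parikh Automata on Finite and Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic Parikh automata can be complemented and compared, while non-deterministic ones cannot. We ask when a deterministic automaton can stand in for non-deterministic ones: given two Parikh automata, does some deterministic one accept every word of the first and no word of the second? We prove that this is decidable, with no bound imposed on the states or counters of the separator. The result holds on finite words, and on infinite words for Büchi Parikh automata and deterministic limit separators. Both problems are PSPACE-hard. For reset, safety and co-Büchi Parikh automata the problem is undecidable. As an application, one can decide whether an unambiguous Parikh automaton has a deterministic equivalent.

## 1 Introduction

Parikh automata (PA) are finite automata with counters whose values are checked against a semi-linear set [21]. Non-determinism makes them convenient for specification, but it makes universality and inclusion undecidable. Deterministic PA avoid these defects. On infinite words, Grobler and Siebertz [16] singled out deterministic *limit* PA, which contain the ω-regular languages, are closed under the Boolean operations, and have decidable model checking problems.

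One would therefore like to know when non-determinism can be removed. It is undecidable whether a given PA has a deterministic equivalent, by the usual reduction from universality. In verification, however, one often has a language $L_1$ of good behaviours and a language $L_2$ of bad ones. Any *separator*, that is, any $S$ with $L_1\subseteq S$ and $S\cap L_2=\varnothing$, can then serve as the specification. Regular separators are proposed in [16] as a tool for model checking, but they cannot even distinguish $\{a^nb^n\mid n\ge 0\}$ from its complement. We allow the separator to be a deterministic PA.

Disjoint languages need not have such a separator. Let $K\subseteq\{b,c\}^*$ consist of the words in which more than half of the $c$'s follow the last $b$. Both $K$ and its complement are recognized by PA. Given a deterministic automaton, choose $n\geq1$ such that $c^n$ acts idempotently on its states, and $1\le i<j$ such that $(bc^n)^i$ and $(bc^n)^j$ lead to the same state. A large power of $c^n$ can be inserted into $(bc^n)^j$ after the $i$th block or at the end. The two resulting runs use each transition equally often, but only the second word is in $K$.

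Our main result is that all obstructions can be detected.

**Theorem 1.** *The following problems are decidable and PSPACE-hard.*

1. *Given two Büchi PA, are their ω-languages separated by a deterministic limit PA?*
2. *Given two PA on finite words, are their languages separated by a deterministic PA?*

*If a separator exists, one can be computed.*

Together with two short reductions, this determines the decidability status for all eight acceptance conditions considered in [16].

| Input automata | Separability by deterministic limit PA |
|---|---|
| reachability, reachability-regular, limit, Büchi PA | decidable, PSPACE-hard |
| strong reset, weak reset PA | undecidable, even for deterministic inputs |
| safety, co-Büchi PA | undecidable, even for deterministic inputs |

*Table 1: Deterministic separability.*

The theorem also decides determinizability whenever the complement is available. Call a PA *unambiguous* if its underlying finite automaton, or Büchi automaton, has at most one accepting run on each word.

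**Corollary 2.** *It is decidable whether an unambiguous PA, or a deterministic two-way PA, is equivalent to a deterministic PA. It is also decidable whether an unambiguous limit PA is equivalent to a deterministic limit PA.*

Separability is easily seen to be semi-decidable, so the work lies in certifying inseparability. We first show that every deterministic automaton is then defeated by moving a bounded number of loops, as in the example (Section 4). The requirement that certain positions carry the same state in every automaton is a system of equations over profinite words. We show that each solution is an instance of a finite template (Section 5). Finally, we fill the template with finite runs that satisfy the counter constraints (Section 6). We prove no upper bound on the running time.

### 1.1 Related work

Regular separability of PA was shown decidable by Clemente et al. [10] and coNP-complete by Collins, Köcher and Zetzsche [12]. It is also decidable for VASS reachability languages [20] and for Büchi VASS [6, 5]. In all these results the separator is finite-state. Deterministic separability was studied for timed automata in [11], where it is shown decidable for a fixed number of clocks. Cadilhac, Finkel and McKenzie used the exchange of loops to separate deterministic from non-deterministic PA [7]. They also showed that PA for bounded languages can be determinized [8] and that regularity of unambiguous PA is decidable [9]. We know of no earlier decision procedure for the problems in Theorem 1 or Corollary 2.

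Our proof borrows several ideas. The combination of cones, bounded directions and congruences appears in work of Czerwiński and Zetzsche [13]. Lemma 8 truncates the weighted subset construction [24]. Equations attached to graphs, and their solution by terms with ω-powers, go back to Ash [4], Almeida [1], and Almeida and Steinberg [3]. Henckell, Rhodes and Steinberg [18] treat graphs with one vertex over all finite monoids. Our folds are modelled on those of Stallings [25].

## 2 Preliminaries

### 2.1 Graphs and monoids

Graphs are finite and directed, and may have loops and parallel edges. An edge $e$ leads from $s(e)$ to $t(e)$. Paths may be empty and may repeat edges. A *trail* is a path without repeated edges, and a *cycle* is a closed path. A graph is *rooted* if it has a distinguished vertex from which all vertices are reachable.

A labelling $y$ of the edges by elements of a monoid extends to paths by multiplication. It is *consistent* if any two paths from the root to the same vertex have the same label.

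By a *morphism* we mean a morphism from a free monoid to a finite monoid. A morphism $g$ *refines* $h$ if $g(u)=g(v)$ implies $h(u)=h(v)$. Finitely many morphisms have a common refinement. We fix a sequence $h_1,h_2,\dots$ of morphisms on $\Sigma^*$, each refining the previous one, such that every morphism on $\Sigma^*$ is refined by one of them. A labelling $y$ by words is *$h$-consistent* if $h\circ y$ is consistent.

**Fact 3** (Le Saëc, Pin and Weil [23]). *Every finite semigroup is a quotient of a finite semigroup in which each right stabilizer satisfies the identities $y^2=y$ and $yzy=yz$.*

Lifting the letters and adjoining an identity, we see that every morphism is refined by some $g\colon\Sigma^*\to T$ such that, in $T$,
$$ty=t=tz\quad\Longrightarrow\quad y^2=y\ \text{ and }\ yzy=yz. \tag{1}$$

We also use the following elementary fact. If finitely many vectors in $\mathbb Z^d$ generate a cone that is a subspace $W\subseteq\mathbb Q^d$, then the monoid they generate is a subgroup of finite index in $W\cap\mathbb Z^d$.

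### 2.2 Parikh automata

A PA is a finite automaton whose transitions carry vectors from $\mathbb N^d$, together with a semi-linear set $C$. It is *deterministic* if each state has exactly one transition for each letter. A finite run is accepting if it ends in an accepting state and its vectors sum to an element of $C$.

A *Büchi PA* accepts an infinite word if some run on it has infinitely many accepting finite prefixes. In a *limit PA*, $C$ is a semi-linear subset of $(\mathbb N\cup\{\infty\})^d$. A run is accepting if it visits accepting states infinitely often and the sum of all its vectors lies in $C$. For the other acceptance conditions see [16]. We use two known facts.

- Deterministic limit PA recognize all ω-regular languages and are closed under the Boolean operations [16].
- Reachability, reachability-regular and limit PA can be effectively translated into Büchi PA [15].

A *weighted automaton* $B$ is a finite automaton with one initial and one final state whose transitions carry weights in $\mathbb Z^d$. A path $\rho$ has a label $\operatorname{lab}\rho$ and a weight $\operatorname{wt}\rho$. We write $L_0(B)$ for the set of labels of accepting paths of weight $0$. In a product of weighted automata, weights are added. A DFA is always complete.

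### 2.3 Profinite words

Let $F$ be the free profinite monoid over $\Sigma$; see [2]. It is a compact metric monoid in which $\Sigma^*$ is dense. Morphisms extend continuously to $F$, and $x_n\to x$ holds if and only if every morphism eventually maps $x_n$ to the image of $x$. The limit $x^\omega=\lim x^{n!}$ is idempotent.

The closure of a regular language $R$ is open and contains no finite words outside $R$. Hence finitely many regular languages share a word whenever their closures share a point.

A *profinite path* from $p$ to $q$ in an automaton is a limit of paths from $p$ to $q$, taken in the free profinite monoid over the transitions. Its label lies in $F$. Its weight lies in $\widehat{\mathbb Z}^d$, that is, it is defined modulo every $N\ge1$. Idempotent profinite paths have weight $0$.

The next lemma collects standard facts; compare [2, 18].

**Lemma 4.**

- *(a) If $xy=x'y'$ in $F$, then there is $t$ with $xt=x'$ and $y=ty'$, or with $x't=x$ and $y'=ty$.*
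- *(b) A profinite path labelled $xy$ is the concatenation of profinite paths labelled $x$ and $y$.*
- *(c) Finitely many profinite paths with the same label are the projections of one profinite path of the product automaton.*
- *(d) If $xe=x$, then $e$ is idempotent.*
- *(e) If $xe=x$, and $z$ is a suffix of $x$ that has $e$ as a factor, then $ze=z$.*
- *(f) An idempotent factor of $xy$ is a factor of $x$ or of $y$.*

*Proof.* Write $[x]_n$ for the regular language of words with the same $h_n$-image as $x$.

For (a), the closures of $[x]_n[y]_n$ and $[x']_n[y']_n$ meet, so these languages share a word. Comparing its two factorizations gives a word $t_n$ that satisfies one alternative modulo $h_n$. Take the limit of a convergent subsequence on which the alternative is constant.

For (b), let $R_n$ be the regular set of paths that have the given endpoints and agree with the given profinite path under the $n$th morphism of an analogous sequence on transitions. Then $\operatorname{lab}R_n$ meets $[x]_n[y]_n$. Split a corresponding path and pass to a limit. For (c), the languages $\operatorname{lab}R_n$ of the different paths share a word, and we again pass to a limit.

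Item (d) follows from (1).

For (e), by (a) either $e$ is a suffix of $z$, or $e=tz$ for some $t$. In the second case write $z=aeb=(at)zb$. Iterating gives $z=(at)^\omega zb^\omega$, so $z=(at)^\omega z$, which lies in the closed set $Fe$. Thus $e$ is a suffix of $z$ in both cases, and (d) gives $ze=z$.

For (f), apply (a) to $xy=(ae)(eb)$. ∎

## 3 Separation and Profiles

From now on, two ω-languages are called *separable* if a deterministic limit PA separates them.

**Lemma 5.** *Finite unions $\bigcup_iK_i$ and $\bigcup_jL_j$ are separable if and only if every pair $K_i,L_j$ is.*

*Proof.* If $S_{ij}$ separates $K_i$ from $L_j$, then $\bigcup_i\bigcap_jS_{ij}$ separates the unions. The converse is clear. ∎

Call $UV^\omega$ *basic* if $U=L_0(B)$ and $V=L_0(B')$ for weighted automata $B,B'$, neither language contains $\varepsilon$, and $UV\subseteq U$ and $VV\subseteq V$. The following decomposition is essentially that of [15].

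**Lemma 6.** *The ω-language of a Büchi PA is effectively a finite union of basic languages.*

*Proof.* Fix an accepting state $q$ and a linear component $\mathbf b+P^*$ of $C$, where $P^*$ is the monoid generated by the non-zero periods. Let $U$ consist of the labels of non-empty runs to $q$ with sum in $\mathbf b+P^*$. Let $V$ consist of the labels of non-empty cycles at $q$ with sum in $P^*$.

Every word in $UV^\omega$ is accepted. Conversely, an accepting run has infinitely many accepting prefixes with the same state and the same component. By Dickson's lemma, the coefficients of the periods are non-decreasing along infinitely many of them. So the word lies in one of the sets $UV^\omega$.

Let $M$ bound the coordinate sum of each transition vector. The sum of a run of length $n$ involves at most $Mn$ periods. We obtain $B$ by allowing each transition to subtract up to $M$ periods, and by subtracting $\mathbf b$ on leaving a fresh initial state. The automaton $B'$ is built in the same way. ∎

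Let $D$ be a DFA. The *profile* $\Psi_D(\alpha)$ of a finite or infinite word records how often the run of $D$ uses each transition, with values in $\mathbb N\cup\{\infty\}$. For a state $a$ and a set $I$ of transitions, the pair $(a,I)$ is *recurrent for $V$* if some $v\in V$ labels a cycle at $a$ whose set of transitions is exactly $I$.

Let $\alpha=u_0v_1v_2\cdots$ belong to a basic language $UV^\omega$, and let $I$ be the set of transitions that its run uses infinitely often. Some state $a$ occurs at infinitely many block boundaries. By grouping blocks, we can write $\alpha=u\beta$ such that

- $u\in U$ leads to $a$,
- the run on $\beta$ from $a$ stays in $I$, and
- $(a,I)$ is recurrent for $V$.

We call this a *splitting* of $\alpha$.

**Lemma 7.** *Basic languages $L_1,L_2$ are separable if and only if $\Psi_D(L_1)\cap\Psi_D(L_2)=\varnothing$ for some DFA $D$. For a given $D$ this condition is decidable, and a separator can be computed if it holds.*

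*Proof.* Acceptance by a deterministic limit PA depends only on the profile in its underlying DFA. This proves necessity.

By the existence of splittings, $\Psi_D(UV^\omega)$ consists of the vectors $\Psi_D(u)$ with the coordinates in $I$ replaced by $\infty$, where $u\in U$ leads to $a$ and $(a,I)$ is recurrent. Apply Parikh's theorem to $D\times B$ and $D\times B'$. It shows that recurrence is decidable and that this set of vectors is effectively semi-linear. So disjointness is decidable. If it holds, equip $D$ with one counter per transition, make all states accepting, and take $C=\Psi_D(L_1)$. ∎

## 4 Witnesses of Inseparability

Fix basic languages $L_i=U_iV_i^\omega$ with $U_i=L_0(B_i)$ and $V_i=L_0(B_i')$, for $i=1,2$. We let the four automata use disjoint coordinates of a common space $\mathbb Z^d$.

### 4.1 Deterministic weights

We begin by placing a deterministic counter between two non-deterministic ones.

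**Lemma 8.** *Let $G_1,G_2$ be automata with integer weights over an alphabet $\Delta$, and let $I\subseteq\Delta$. Suppose that all reachable cycles of $G_1\times G_2$, and all cycles of $G_1$ or $G_2$ with label in $I^*$, have non-negative weight.*

*Then there are a constant $c$ and a DFA with integer weights, zero on letters from $I$, whose total weight $\gamma(w)$ on a word $w$ satisfies*
$$\operatorname{wt}\rho_1+\gamma(w)\ge -c\qquad\text{and}\qquad \operatorname{wt}\rho_2-\gamma(w)\ge -c$$
*for every path $\rho_1$ of $G_1$, respectively $\rho_2$ of $G_2$, that starts in the initial state and reads $w$.*

*Proof.* Add to $G_1$ a sink that can be entered from every state on every letter, with all new transitions of large positive weight. This preserves the hypotheses and ensures that $G_1$ can read every word. Choose $\kappa\ge1$ such that every path in the reachable part of $G_1\times G_2$, and every $I^*$-labelled path of $G_1$ or $G_2$, has weight at least $-\kappa$.

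After $n$ letters, the DFA has accumulated weight $\gamma_n$. It stores an integer $\varphi_n(p)$ for each state $p$ of $G_1$ reachable on these letters. Initially it stores $0$ for the initial state. On reading the $n$th letter $\delta$, it computes
$$\psi(p')=\min_{p\xrightarrow{\delta}p'}\bigl(\varphi_{n-1}(p)+\text{weight of the transition}\bigr).$$
It emits the weight $g=0$ if $\delta\in I$, and $g=-\min\psi$ otherwise. It then sets $\varphi_n=\min(\psi+g,\,2\kappa)$.

Call $n$ a *checkpoint* if $n=0$ or the $n$th letter is not in $I$. At a checkpoint, $\min\varphi_n=0$. We can trace a value $\varphi_n(p)$ backwards along minimizing transitions. As long as the values at times $m+1,\dots,n$ are below $2\kappa$, we obtain a path $\eta$ from a state $p_m$ to $p$ with
$$\varphi_n(p)=\varphi_m(p_m)+\operatorname{wt}\eta+\gamma_n-\gamma_m. \tag{2}$$
Stopping at the first checkpoint or value $2\kappa$ that we meet shows $\varphi_n(p)\ge-\kappa$. So the DFA has finitely many states. By induction, $\varphi_n(p)\le\operatorname{wt}\rho_1+\gamma_n$ whenever $\rho_1$ ends in $p$. This gives the first inequality.

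For the second, let $b_n$ be the weight of the first $n$ transitions of $\rho_2$. We show by induction that $\gamma_n-b_n\le\kappa$ at checkpoints. This implies $\gamma_n-b_n\le2\kappa$ at all times, because $\gamma$ is constant between checkpoints.

At a checkpoint $n>0$, choose $p$ with $\varphi_n(p)=0$. Trace it back to the last time $m<n$ at which $m=0$ or $\varphi_m(p_m)=2\kappa$. The path $\eta$ and the corresponding part of $\rho_2$ form a path in the reachable part of the product. Hence $\operatorname{wt}\eta+b_n-b_m\ge-\kappa$, and (2) gives
$$\gamma_n-b_n\le(\gamma_m-b_m)-\varphi_m(p_m)+\kappa .$$
The right side is at most $\kappa$ in both cases. We may therefore take $c=2\kappa$. ∎

### 4.2 Moving loops

Let $D$ be a DFA and $I$ a set of its transitions. A *joint pump* is a pair of cycles, one in $D\times B_1$ and one in $D\times B_2$, that lie over the same cycle of $D$. A *private pump* is a non-empty cycle of one $D\times B_i$ that lies over transitions from $I$. The weight of a pump is the total weight of its cycles.

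**Lemma 9.** *Suppose that $L_1,L_2$ are not separable, and let $D$ be a DFA. Then there are pairs $(a_i,I)$ recurrent for $V_i$, accepting paths $\rho_i$ of $D\times B_i$ ending over $a_i$, and at most $2d$ pumps such that:*

1. *the word read by one of $\rho_1,\rho_2$ is a prefix of the word read by the other, and $D$ reads the remainder using transitions from $I$;*
2. *each cycle of a pump in $D\times B_i$ starts at a state visited by $\rho_i$;*
3. *the weights of $\rho_1$, $\rho_2$ and the pumps sum to $0$.*

*Proof.* For each word of $L_i$, choose a splitting $u\beta$ and an accepting path of weight $0$ on $u$ in $D\times B_i$. Its *type* consists of the pair $(a,I)$ and the set of states visited by this path. By Lemma 5, there are types $(a_i,I_i,S_i)$ such that the sets $K_i\subseteq L_i$ of words of these types are not separable. We have $I_1=I_2=:I$, since otherwise an ω-regular language would separate them. Let $G_i$ be the restriction of $D\times B_i$ to $S_i$, regarded as an automaton that reads transitions of $D$.

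**The cone.** Consider the simple reachable cycles of $G_1\times G_2$ and the simple cycles of $G_1$ and $G_2$ over $I$. These are finitely many pumps, which we call *elementary*. Their weights generate a cone $\mathcal K\subseteq\mathbb Q^d$. Put $W=\mathcal K\cap-\mathcal K$, and choose an integer linear form $\lambda$ that is zero on $W$ and positive on $\mathcal K\setminus W$.

The elementary weights that lie in $W$ generate $W$ as a cone. Choose a basis of $W$ among them. By Carathéodory's theorem, the negative of its sum is a non-negative combination of at most $d$ of them. We obtain at most $2d$ elementary pumps whose weights generate, as a monoid, a subgroup $\Lambda$ of finite index in $W\cap\mathbb Z^d$.

**A counter for the separator.** Apply Lemma 8 to the weights $\lambda\circ\operatorname{wt}$, and feed the run of $D$ to the resulting DFA. If only finitely many of the emitted weights on $\alpha$ are non-zero, let $\gamma(\alpha)$ be their sum. The sets $\{\gamma>c\}$ and $\{\gamma=k\}$ are recognized by deterministic limit PA that count the positive and the negative weights separately.

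For $\alpha\in K_i$ with its chosen splitting $u\beta$, we have $\gamma(\alpha)=\gamma(u)$. Hence $\gamma\ge-c$ on $K_1$ and $\gamma\le c$ on $K_2$. It follows that there is $k\in[-c,c]$ such that $K_1\cap\{\gamma=k\}$ and $K_2\cap\{\gamma=k\}$ are not separable. Indeed, if $X_k$ separated them for each $k$, then
$$\{\gamma>c\}\cup\bigcup_{|k|\le c}\bigl(\{\gamma=k\}\cap X_k\bigr)$$
would separate $K_1$ from $K_2$.

**A common word.** Fix $N\ge1$. Let $R_i$ consist of the words $u\beta$ with the following two properties. First, the run of $D$ on $\beta$ from $a_i$ stays in $I$. Second, $u$ is read by an accepting path $\rho$ of $G_i$ that visits all of $S_i$, ends over $a_i$, has weight $0$ modulo $N$, and satisfies
$$\lambda(\operatorname{wt}\rho)+\gamma(u)=k\quad(i=1),\qquad \lambda(\operatorname{wt}\rho)-\gamma(u)=-k\quad(i=2).$$

The left sides are weights in the product of $G_i$ with the DFA for $\gamma$. They are bounded below on all paths from the initial state, so this product has no reachable negative cycle. Consequently, along a path of the prescribed total weight, all partial sums lie in a fixed finite interval. Thus $R_i$ is ω-regular.

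Since $R_i\supseteq K_i\cap\{\gamma=k\}$, the languages $R_1$ and $R_2$ share a word. This word provides paths $\rho_1,\rho_2$ that satisfy item 1. They also satisfy item 2 for all elementary pumps. The values of $\gamma$ on their two labels agree. Therefore $\mathbf x=\operatorname{wt}\rho_1+\operatorname{wt}\rho_2$ satisfies $\lambda(\mathbf x)=0$ and $\mathbf x\in N\mathbb Z^d$.

**Cancelling the weight.** Decompose the synchronous part of $\rho_1,\rho_2$, and the remainder of the longer path, each into a simple path and elementary pumps. Since $\lambda(\mathbf x)=0$, the number of pumps with weight outside $W$ is bounded independently of $N$. So the image of $\mathbf x$ in $\mathbb Z^d/\Lambda$ lies in a finite set that does not depend on $N$.

The group $\mathbb Z^d/\Lambda$ is finitely generated and abelian. We can therefore choose $N$ such that no non-zero element of this finite set is divisible by $N$. Then $\mathbf x\in\Lambda$, so $-\mathbf x$ is a sum of weights of the $2d$ chosen pumps. Replacing these pumps by their appropriate powers, and omitting those not used, gives item 3. ∎

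### 4.3 Schemes

To describe the infinite parts of the words, we need a variant of Simon's theorem on path congruences, in the spirit of [23]. The *Cayley automaton* of $g\colon\Sigma^*\to T$ has state set $g(\Sigma^*)$, initial state $1$, and transitions $t\to t\,g(a)$ for $a\in\Sigma$.

**Lemma 10.** *Let $g$ satisfy (1). Suppose that $v$ and $z$ label cycles at the same state of its Cayley automaton, and that every transition used by $z$ is used by $v$. Then $g(vz)=g(v)$.*

*Proof.* We identify words with the paths they label. If a cycle $\ell$ has a prefix $p$ that is itself a cycle, then $g(\ell p)=g(\ell)$ by (1).

Let $v=v_0v_1$, and let $v_0p$ be a longer prefix of $v$ that ends in the same state as $v_0$. Then $p$ is a prefix of the cycle $v_1v_0$, so $g(vv_0p)=g(vv_0)$. Thus, for prefixes $v_0$ of $v$, the value $g(vv_0)$ depends only on the state in which $v_0$ ends.

We claim that $g(vz')=g(vv_0)$ whenever $z'$ is a prefix of $z$ and $v_0$ is a prefix of $v$ ending in the same state. This is clear for $z'=\varepsilon$. To extend $z'$ by a transition, choose $v_0$ to end just before an occurrence of that transition in $v$, and extend both. Taking $z'=z$ and $v_0=\varepsilon$ proves the lemma. ∎

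A *scheme* consists of a rooted graph, two trails $\pi_1,\pi_2$ starting at the root, and cycles $\sigma_1,\sigma_2$ at their respective end vertices. The cycles must use the same set of edges, called *tail edges*. The trails must use the same non-tail edges.

An *$h$-realization* of a scheme is an $h$-consistent labelling $y$ by words such that
$$y(\pi_i)\in U_i\quad\text{and}\quad h(y(\sigma_i))\in h(V_i)\qquad(i=1,2).$$

**Lemma 11.** *The languages $L_1,L_2$ are not separable if and only if some scheme has an $h$-realization for every morphism $h$.*

*Proof.* Suppose that such a scheme exists, and let $D$ be a DFA. Let $h(w)$ record, for each state of $D$, the state reached on $w$ and the set of transitions used. An $h$-realization $y$ maps vertices to states of $D$ and edges to paths of $D$. Let $I$ be the set of transitions on the images of the tail edges.

Choose $v_i\in V_i$ with $h(v_i)=h(y(\sigma_i))$. Then $y(\pi_i)v_i^\omega\in L_i$. Both words have profile $\infty$ on $I$. Outside $I$, their profiles come from the non-tail edges of the trails and therefore agree. By Lemma 7, the languages are not separable.

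Conversely, suppose that they are not separable, and let $h$ be a morphism. Refine $h$ to a morphism $g$ satisfying (1), and apply Lemma 9 to its Cayley automaton $D$. Choose $v_i\in V_i$ witnessing that $(a_i,I)$ is recurrent. For each cycle of each pump, mark a position at which $\rho_i$ visits its starting state.

We build a graph whose edges are labelled by paths of $D$ and whose vertices are the endpoints of these paths. Its root is the initial state. Its edges are the following.

- Cut the longer of the two words at all marked positions and at the end of the shorter word. Each piece gives an edge.
- Each pump gives one loop.
- Each $v_i$ gives a loop at $a_i$.

The tail edges are the pieces beyond the shorter word, the private pumps, and the loops $v_1,v_2$. All their endpoints are incident with $I$, which is strongly connected. For each such endpoint $b$, add two more tail edges, from $a_1$ to $b$ and from $b$ to $a_1$, labelled by paths in $I$.

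Let $\pi_i$ follow the pieces of $\rho_i$ and take, at the marked positions, the loops of those pumps that have a cycle in $D\times B_i$. Since $B_1$ and $B_2$ use disjoint coordinates, item 3 of Lemma 9 gives $y(\pi_i)\in U_i$. Let $\sigma_i$ start with the loop $v_i$ and then traverse all tail edges. Lemma 10 gives $g(y(\sigma_i))=g(v_i)$. The labelling is $g$-consistent by construction, so it is an $h$-realization.

The number of edges and the lengths of $\sigma_1,\sigma_2$ can be bounded in terms of $d$ alone. Hence only finitely many schemes arise. One of them works for every $h$, since otherwise a common refinement of finitely many morphisms would exclude them all. ∎

## 5 Equations over Profinite Words

A *term* over a set $X$ is built from $1$ and the elements of $X$ by concatenation and by powers $\tau^{\omega+i}$ with $i\in\mathbb Z$. Let $\equiv$ be the congruence generated by the monoid laws and
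$$\tau^{\omega+i}\tau^{\omega+j}\equiv\tau^{\omega+i+j},\qquad \tau\,\tau^{\omega+i}\equiv\tau^{\omega+i+1}\equiv\tau^{\omega+i}\,\tau .$$
It is recursively enumerable and preserved by substitution.

For large $n$, replacing $\omega$ by $n$ turns $\tau$ into a word $\tau[n]$. Let $h$ be a morphism, and let $n_0\geq 1$ be such that all $n_0$th powers in its target are idempotent. Then $h(\tau[n])$ is the same for all large multiples $n$ of $n_0$, and this value is invariant under $\equiv$.

For an assignment $\theta\colon X\to F$, let $\theta(\tau)$ be the value obtained by ignoring all exponents. We call $\theta$ *flat* for $\tau$ if $\theta(\sigma)$ is idempotent for every subterm $\sigma^{\omega+i}$ of $\tau$.

Let $y$ be a consistent labelling of a rooted graph by profinite words. A *template* for $y$ consists of

- a labelling $\tau$ by terms over a finite set of variables that is consistent modulo $\equiv$, and
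- an assignment $\theta$ that is flat for each $\tau_e$ and satisfies $\theta(\tau_e)=y_e$.

A template thus remains consistent when its variables are given arbitrary new values.

**Lemma 12.** *Every consistent labelling of a rooted graph by profinite words has a template.*

*Proof.* We use induction on the number of edges. Write $x_v$ for the label of the paths from the root to $v$.

**Folds.** Let $g\ne f$ be edges with the same target. Then $x_{s(g)}y_g=x_{s(f)}y_f$. By Lemma 4(a), after possibly exchanging the two edges, there is $t$ with $y_g=ty_f$ and $x_{s(g)}t=x_{s(f)}$. To *fold $g$ over $f$*, redirect $g$ to $s(f)$ and label it by $t$.

The old edge $g$ is simulated by the new path $gf$. So the new graph is rooted, its labelling is consistent with the same values $x_v$, and its reachability relation contains the old one. A template $\tau'$ for the new labelling yields one for the old labelling by setting $\tau_g=\tau'_g\tau'_f$.

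We may therefore assume that no finite sequence of folds enlarges the reachability relation. Let $C$ be a strongly connected component with no outgoing edges. If $C$ contains the root, then every edge lies on a cycle through the root. All labels are then $1$, and we take $\tau_e=1$. Otherwise there is at least one edge into $C$ from outside. We call such edges *entries*.

**Case 1: $C$ contains no edge.** Then $C$ is a single vertex. Fold its entries over one another until only one remains. Delete this edge and the vertex, and apply the induction hypothesis. The deleted edge receives a fresh variable.

**Case 2: $C$ contains an edge.** For $v\in C$, let $e_v$ be the label of a cycle at $v$ through all edges of $C$. It is idempotent by Lemma 4(d). By Lemma 4(f), an idempotent factor of the label of a path in $C$ is a factor of a single edge label of $C$, and hence of every $e_v$.

In particular, the $e_v$ are factors of one another, and some edge $f$ of $C$ has all of them as factors of its label. Put $v_0=t(f)$ and $e=e_{v_0}$. Since $y_f$ is a suffix of $x_{v_0}$, Lemma 4(e) gives
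$$y_fe=y_f. \tag{3}$$

Next we claim that any two paths $\pi,\pi'$ in $C$ from $v_0$ to the same vertex satisfy
$$e\,y(\pi)=e\,y(\pi'). \tag{4}$$
We have $x_{v_0}y(\pi)=x_{v_0}y(\pi')$. Up to symmetry, Lemma 4(a) gives $y(\pi)=t\,y(\pi')$ with $x_{v_0}t=x_{v_0}$. Then $t$ is an idempotent factor of $y(\pi)$, and so a factor of $e$. Since $e$ is a suffix of $x_{v_0}$, Lemma 4(e) gives $et=e$. This proves (4).

For each $v\in C$, fix a shortest path $\pi_v$ from $v_0$ to $v$. It does not use $f$.

If an entry $g$ and an edge of $C$ have the same target, then $g$ can be folded over that edge. Indeed, the opposite fold would make $s(g)$ reachable from $C$, contrary to our assumption. After the fold, $g$ is still an entry, the component $C$ is unchanged, and the assumption still holds. So $g$ can be moved backwards along any path in $C$ that ends in $t(g)$. Moving it along the cycle defining $e$ followed by $\pi_{t(g)}$, we find $y'_g$ with
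$$y_g=y'_g\,e\,y(\pi_{t(g)})\qquad\text{and}\qquad x_{s(g)}y'_g=x_{v_0}. \tag{5}$$

We now form two rooted graphs with fewer edges.

- The *inner* graph is $C$ without $f$, together with a new root and one edge labelled $e$ from it to $v_0$. Its labelling is consistent by (4).
- The *outer* graph replaces $C$ by the single vertex $v_0$ and labels each entry $g$ by $y'_g$. Its labelling is consistent by (5).

By induction they have templates $\tau^{\rm in}$ and $\tau^{\rm out}$, which we take over disjoint sets of variables. Let $\eta$ be the term of the new edge of the inner graph. Let $Y$ be a fresh variable with $\theta(Y)=y_f$, and put
$$\ell=\eta\;\tau^{\rm in}(\pi_{s(f)})\;Y .$$
By (4), $\theta(\ell)=e$, which is idempotent. Define
$$\tau_f=Y\,\ell^{\omega-1}\eta,\qquad \tau_g=\tau^{\rm out}_g\;\ell^{\omega}\,\eta\;\tau^{\rm in}(\pi_{t(g)})\quad\text{for entries }g.$$
All other edges keep their inner or outer terms. The assignment $\theta$ is flat, and it returns the given labels by (3) and (5).

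It remains to check consistency. Give each vertex outside $C$ the term of a path to it in the outer graph, and let $\xi$ be such a term for $v_0$ in the outer graph. Give $v\in C$ the term $\xi\,\ell^\omega\eta\,\tau^{\rm in}(\pi_v)$. Every edge other than $f$ respects these terms modulo $\equiv$, by consistency of the outer and inner templates. For $f$ we have
$$\xi\,\ell^\omega\eta\,\tau^{\rm in}(\pi_{s(f)})\;Y\ell^{\omega-1}\eta\;\equiv\;\xi\,\ell^\omega\,\ell\,\ell^{\omega-1}\eta\;\equiv\;\xi\,\ell^\omega\eta,$$
which is the term of $v_0$. ∎

We next lift terms from labels to runs. A *path term* is a term over the edges of a graph in which concatenated subterms have matching endpoints and only cycles are raised to powers. The number of occurrences of an edge in $\zeta[n]$ is a polynomial in $n$ with integer coefficients.

**Lemma 13.** *Let $\theta$ be flat for $\tau$, and let $\rho$ be a profinite path of a weighted automaton with label $\theta(\tau)$. Then there are finitely many* path variables *$z$, each associated with a variable $\bar z$ of $\tau$ and a profinite path $\theta(z)$ labelled $\theta(\bar z)$. Regarding $z$ as an edge between the endpoints of $\theta(z)$, there is a path term $\zeta$ over them, with the same endpoints as $\rho$, such that:*

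1. *replacing each $z$ by $\bar z$ turns $\zeta$ into a term $\equiv\tau$;*
2. *$\operatorname{wt}\rho=\sum_zm_z\operatorname{wt}\theta(z)$, where $m_z$ is the value at $0$ of the polynomial counting $z$ in $\zeta[n]$;*
3. *$\rho$ is a finite product of paths of the form $\theta(z)$.*

*Proof.* We use induction on $\tau$. Variables and $1$ are immediate, and concatenation follows from Lemma 4(b).

Let $\tau=\sigma^{\omega+i}$, so that $e=\theta(\sigma)$ is idempotent. By Lemma 4(b), we can cut $\rho$ into arbitrarily many pieces labelled $e$. Two inner cut points then carry the same state. This gives $\rho=\rho_1\rho_2\rho_3$, where all three paths are labelled $e$ and $\rho_2$ is a cycle. The cycle $\rho_4=\rho_2^\omega$ is also labelled $e$, and it has weight $0$.

Apply the induction hypothesis to $\sigma$ and each $\rho_j$, with disjoint sets of path variables, to obtain $\zeta_1,\dots,\zeta_4$. Then $\zeta=\zeta_1\zeta_2\zeta_4^{\omega+i-3}\zeta_3$ has all three properties. ∎

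## 6 Certificates

An *instance* consists of a rooted graph $\Gamma$, a weighted automaton $P$, and finitely many *demands* $(\pi_k,p_k,q_k)$. Here $\pi_k$ is a path of $\Gamma$, and $p_k,q_k$ are states of $P$.

An *$h$-solution* is an $h$-consistent labelling $y$ of $\Gamma$ together with paths $\rho_k$ of $P$ from $p_k$ to $q_k$ such that
$$h(\operatorname{lab}\rho_k)=h(y(\pi_k))\ \text{ for all }k,\qquad \sum_k\operatorname{wt}\rho_k=0 .$$
The instance is *inevitable* if it has an $h$-solution for every morphism $h$.

A *certificate* consists of a labelling $\tau$ of $\Gamma$ by terms over $\Sigma$ and path terms $\zeta_k$ of $P$ from $p_k$ to $q_k$. Call a power-free term $c$ a *pure cycle* if some power $c^{\omega+i}$ occurs in some $\zeta_k$. Let $f$ be the polynomial with $f(n)=\sum_k\operatorname{wt}\zeta_k[n]$ for large $n$. We require:

- **(C1)** $\tau$ is consistent modulo $\equiv$, and $\operatorname{lab}\zeta_k\equiv\tau(\pi_k)$ for all $k$;
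- **(C2)** $f(0)=0$;
- **(C3)** the weights of the pure cycles generate a cone that is a subspace, and this subspace contains all coefficients of $f$.

Condition (C1) amounts to finitely many equivalences, and (C2) and (C3) are decidable. So the existence of a certificate is semi-decidable.

**Lemma 14.** *An instance is inevitable if and only if it has a certificate.*

*Proof.* Suppose first that a certificate is given. Let $W$ be the subspace in (C3). The weights of the pure cycles generate, as a monoid, a subgroup $\Lambda$ of some finite index $\iota$ in $W\cap\mathbb Z^d$.

Given $h$, choose $n_0$ as in Section 5, and let $n$ be a large multiple of $n_0\iota$. By (C1), the words $\tau_e[n]$ and the paths $\zeta_k[n]$ satisfy all requirements except possibly the one on weights. By (C2) and (C3), their total weight satisfies
$$f(n)\in n(W\cap\mathbb Z^d)\subseteq n_0\Lambda.$$
Hence $-f(n)=\sum_c n_0r_c\operatorname{wt}c$, where $c$ ranges over the pure cycles and $r_c\in\mathbb N$. Each pure cycle occurs in one of the paths with an exponent of at least $n_0$. Increasing one such exponent by $n_0r_c$ preserves the $h$-image of the label. Doing so for each $c$ gives an $h$-solution.

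For the converse, suppose that the instance is inevitable. We construct a certificate in four steps.

**Step 1: bounded directions.** Consider sequences whose $n$th member $(y^n,(\rho_k^n)_k)$ is an $h_n$-solution. For such a sequence, let $Z$ be the space of rational linear forms that are bounded on the weights of all factors of all paths $\rho_k^n$. Choose a sequence for which $\dim Z$ is maximal. Every subsequence is again such a sequence, and by maximality it has the same space $Z$. Let $W\subseteq\mathbb Q^d$ be the common kernel of the forms in $Z$.

Choose a basis of $Z$ consisting of integer forms. Extend the states of $P$ so that they store the values of these forms on the weight accumulated so far, within a sufficiently large finite range. All $\rho^n_k$ lift to the resulting automaton $P'$, and every cycle of $P'$ has weight in $W$. It suffices to find a certificate in $P'$, since it projects to one in $P$.

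Pass to a subsequence on which the endpoints in $P'$ are constant and all labels and paths converge. The limits form a consistent labelling $y$ by profinite words and profinite paths $\rho_k$, with
$$\operatorname{lab}\rho_k=y(\pi_k),\qquad\sum_k\operatorname{wt}\rho_k=0\ \text{ in }\widehat{\mathbb Z}^d.$$

**Step 2: variables.** Take a template $(\tau,\theta)$ for $y$ by Lemma 12. Apply Lemma 13 to $\tau(\pi_k)$ and $\rho_k$, using disjoint path variables for different $k$, to obtain path terms $\zeta_k$. Template variables that have no path variable will be replaced by $1$.

For every other template variable $X$, the paths $\theta(z)$ with $\bar z=X$ have the same label. By Lemma 4(c), they are the projections $\operatorname{pr}_z\mu_X$ of one profinite path $\mu_X$ in a product of copies of $P'$.

Choose finite paths $\mu_X^1,\mu_X^2,\dots$ with the endpoints of $\mu_X$ that converge to $\mu_X$. After passing to a subsequence, the number of occurrences of each transition is either constant, or positive and strictly increasing. Let $T_X$ be the set of transitions of the second kind, and let $\mathcal C_X$ be the set of simple cycles within $T_X$.

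The difference between the transition counts of $\mu_X^n$ and $\mu^1_X$ is a non-negative circulation supported on $T_X$. It is therefore a sum of cycles from $\mathcal C_X$. Moreover, $\mu_X^1$ visits the starting state of every cycle in $\mathcal C_X$.

**Step 3: the constant term.** For a path $\mu$ of the product belonging to $X$, put
$$w_X(\mu)=\sum_{\bar z=X}m_z\operatorname{wt}(\operatorname{pr}_z\mu).$$
Let $H\le\mathbb Z^d$ be the subgroup generated by all $w_X(c)$ with $c\in\mathcal C_X$. The integer vectors $\sum_Xw_X(\mu_X^n)$ all lie in one coset of $H$. By item 2 of Lemma 13, they converge to $0$ in $\widehat{\mathbb Z}^d$. Since $H=\bigcap_N(H+N\mathbb Z^d)$, this coset is $H$ itself. Thus there are integers $i_c$ with
$$\sum_X\Bigl(w_X(\mu^1_X)+\sum_{c\in\mathcal C_X}i_c\,w_X(c)\Bigr)=0. \tag{6}$$

Let $\nu_X$ be the path term obtained from $\mu_X^1$ by inserting $c^{\omega+i_c}$, for each $c\in\mathcal C_X$, at a visit to its starting state. Substitute $\operatorname{lab}\nu_X$ for $X$ in $\tau$, and $\operatorname{pr}_z\nu_{\bar z}$ for $z$ in the $\zeta_k$. The resulting terms satisfy (C1) by item 1 of Lemma 13. They satisfy (C2) by (6).

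**Step 4: the cone.** All cycles of $P'$ have weight in $W$. So the pure cycles have weights in $W$, and the weight polynomial of every powered subterm has coefficients in $W$. Each $\zeta_k$ is a product of transitions and powers. Hence the non-constant coefficients of $f$ lie in $W$, and the constant one is $0$.

The pure cycles include all $\operatorname{pr}_zc$ with $c\in\mathcal C_{\bar z}$. To prove (C3), it remains to show that their weights generate $W$ as a cone. Suppose they do not. By Farkas' lemma, there is a linear form $\lambda$ that is non-negative on all these weights and does not vanish on $W$.

Let $R_X$ be the regular set of paths that have the endpoints of $\mu^1_X$ and use each transition outside $T_X$ exactly as often as $\mu_X^1$ does. Its closure contains $\mu_X$. Every factor of a path in $R_X$ decomposes into a bounded number of transitions and cycles from $\mathcal C_X$. Therefore $\lambda$ is bounded below on the weights of factors of paths in $\operatorname{pr}_zR_{\bar z}$.

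By item 3 of Lemma 13, each $\rho_k$ lies in the closure of a finite product of languages $\operatorname{pr}_zR_{\bar z}$. This product is regular, so it contains $\rho^n_k$ for all large $n$. Hence $\lambda$ is bounded below on the weights of all factors of all $\rho_k^n$.

Since $\sum_k\operatorname{wt}\rho_k^n=0$, the weight of any such factor is the negative of the total weight of a bounded number of other factors. So $\lambda$ is also bounded above, and $\lambda\in Z$. Then $\lambda$ vanishes on $W$, a contradiction. ∎

## 7 Decision Problems

### 7.1 Decidability

**Lemma 15.** *It is decidable whether the ω-languages of two Büchi PA are separable. If they are, a separator can be computed.*

*Proof.* By Lemmas 5 and 6, we may assume that both languages are basic. Lemma 7 gives a semi-decision procedure for separability that also produces a separator. It remains to semi-decide inseparability.

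Consider a scheme. For $i=1,2$, choose a state of $B_i$ at each position of the trail $\pi_i$, beginning with the initial state and ending with the final state. Let $P$ be the disjoint union of $B_1\times B_2$, $B_1$, $B_2$, $B_1'$ and $B_2'$. We form an instance on the graph of the scheme with the following demands.

- An edge on both trails demands a path of $B_1\times B_2$ between the chosen pairs of states.
- An edge on $\pi_i$ only demands a path of $B_i$ between the chosen states.
- The cycle $\sigma_i$ demands an accepting path of $B'_i$.

Every $h$-realization yields an $h$-solution for one of the finitely many choices of states. Conversely, take an $h$-solution, and relabel each edge on a trail by the label of the path demanded for it. This does not change the $h$-images. Since $B_1,B_2,B_1',B_2'$ use disjoint coordinates, the result is an $h$-realization.

By taking common refinements, we see that the scheme has an $h$-realization for every $h$ if and only if one of these instances is inevitable. By Lemmas 11 and 14, inseparability is therefore equivalent to the existence of a scheme, a choice of states and a certificate. This is semi-decidable. ∎

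For $K\subseteq\Sigma^*$ and a new letter $\#$, put $K^\#=K\#(\Sigma\cup\{\#\})^\omega$. A PA for $K$ gives an automaton for $K^\#$ as follows. On $\#$, move from each formerly accepting state to a sink, which is now the only accepting state. Send all missing transitions to a rejecting sink, and give all new transitions the vector $0$. This automaton recognizes $K^\#$ under each of the reachability, reachability-regular, limit and Büchi conditions. The construction preserves determinism.

**Lemma 16.** *For PA languages $K_1,K_2$, the following are equivalent.*

1. *A deterministic PA separates $K_1$ from $K_2$.*
2. *$K_1^\#$ and $K_2^\#$ are separable.*
3. *$\Psi_D(K_1)\cap\Psi_D(K_2)=\varnothing$ for some DFA $D$.*

*Proof.* The construction above shows that 1 implies 2.

Assume 2, and let $D$ be the DFA underlying a separator. Finite words $u_1,u_2$ with the same profile end in the same state, so $u_1\#^\omega$ and $u_2\#^\omega$ have the same profile. This proves 3.

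If 3 holds, then $D$ with one counter per transition and the effectively semi-linear set $\Psi_D(K_1)$ is a separator. ∎

Lemmas 15 and 16 prove the decidability claims of Theorem 1.

*Proof of Corollary 2.* A language is deterministic if and only if a deterministic automaton separates it from its complement. An unambiguous automaton rejects a word in two cases: the underlying automaton has no accepting run on it, or the sum of the unique accepting run lies outside $C$. The first case defines a regular or ω-regular language. The second is recognized by the same automaton with the complement of $C$, which is semi-linear, also in the presence of $\infty$ [16]. Hence Theorem 1 applies. Deterministic two-way PA are effectively equivalent to unambiguous PA [14]. ∎

### 7.2 Lower bounds

**Lemma 17.** *Both problems in Theorem 1 are PSPACE-hard.*

*Proof.* By Lemma 16, it suffices to treat finite words. We reduce from emptiness of the intersection of DFA languages $R_1,\dots,R_m\subseteq\Sigma_0^*$, which is PSPACE-complete [22]. Add new letters $c,1,\dots,m$, and consider words of the form
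$$z_1c^{n_1}j_1\;\cdots\;z_rc^{n_r}j_r\;z\,c^{n},\qquad z_i,z\in\Sigma_0^*,\quad j_i\in\{1,\dots,m\}.$$
Let $N$ denote the total number of $c$'s.

- Such a word is in $K_1$ if $z_i\in R_{j_i}$ for all $i$, and for every $j$ the blocks closed by $j$ together contain more than $N/(m+1)$ letters $c$.
- It is in $K_2$ if $n>mN/(m+1)$.

Both languages have PA of polynomial size. The one for $K_1$ guesses $j_i$ at the start of each block.

Suppose that $\bigcap_jR_j=\varnothing$. Let $D$ run all the given DFA in parallel, ignoring $c$ and restarting on $1,\dots,m$. Assume that $u\in K_1$ and $v\in K_2$ have the same profile, and hence the same $N$. The last factor $z$ of $v$ lies outside some $R_j$. So $v$ reads more than $mN/(m+1)$ letters $c$ in states whose $j$th component rejects. But $u$ reads more than $N/(m+1)$ letters $c$ in states whose $j$th component accepts. This is a contradiction, so a deterministic PA separates the languages.

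Now suppose that $z\in\bigcap_jR_j$, and let $D$ be any DFA. Choose $n\geq 1$ such that $c^n$ acts idempotently, and put $g_j=jzc^n$. Starting after $zc^n$, use the words $g_j$ to reach a state $a$ in a bottom component of their action. Then $c^n$ labels a cycle at $a$. Moreover, we can read each $g_j$ from $a$ and return to $a$ by a product of the words $g_1,\dots,g_m$.

This gives a word $w\in zc^n\{g_1,\dots,g_m\}^*$ that ends in $a$ and reads every $g_j$ from $a$ at least once. Obtain $u$ by inserting $c^{nk}$ before one such occurrence of each $g_j$, and put $v=wc^{nkm}$. These words have the same profile. For $nk>|w|_c$, we have $u\in K_1$ and $v\in K_2$. By Lemma 16, no deterministic PA separates the languages. ∎

This completes the proof of Theorem 1. The remaining entries of Table 1 follow from the encoding of counter machines in [16] and an argument in the style of Hunt [19].

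**Lemma 18.** *Separability is undecidable for deterministic safety, co-Büchi, strong reset and weak reset PA.*

*Proof.* A language is separable from $\Sigma^\omega$ if and only if it is empty. Emptiness is undecidable for deterministic safety and co-Büchi PA [17].

For reset PA, take a deterministic two-counter machine. Encode a configuration with line number $\ell$ and counter values $m,n$ by the block $a^mb^n\ell$. Consider infinite sequences $d_0d_1\cdots$ of blocks in which $d_0$ is the initial configuration. Let $L_1$ require that $d_{j+1}$ is the successor of $d_j$ for all even $j$. Let $L_2$ require this for all odd $j$.

The successor relation is semi-linear. So each language is recognized by a deterministic strong reset PA that checks one pair of blocks between consecutive resets. It is then also recognized by a deterministic weak reset PA [16].

If the machine does not halt, the two languages intersect. Suppose that it halts with computation $c_0,\dots,c_n$. For a word in $L_1\cup L_2$, let $j\le n$ be maximal such that $c_0\cdots c_j$ is a prefix of it. Then $d_{j+1}$ is not the successor of $d_j$. Hence $j$ is odd for words in $L_1$ and even for words in $L_2$. The parity of $j$ is determined by a prefix of bounded length, so an ω-regular language separates $L_1$ from $L_2$. ∎

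## 8 Conclusion

We have shown that one can decide whether a deterministic Parikh automaton separates two non-deterministic ones, on finite words and, with limit acceptance for the separator, on infinite words. The obstructions always involve a bounded number of loops, and each has a finite certificate.

The exact complexity remains open. Our procedure combines two semi-decision procedures and gives no upper bound. The PSPACE lower bound shows that on finite words the problem is harder than regular separability, unless coNP = PSPACE. It would also be interesting to treat unambiguous separators, which lead to equations on prefixes and suffixes at the same time, and to allow VASS languages as inputs.
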